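\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Am}{\mathcal{A}_{\R A}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\vol}{vol}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{\bf On Real Amoebas of maximal curvature\footnote{AMS Classification 14P25, 14H50. Keywords: Real Amoeba, Total Curvature, Simple Harnack Curves.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Passare and Risler showed that the total curvature of the real amoeba of a smooth real curve with Newton polygon $\Delta$ is at most $2\pi\vol(\Delta)$, with equality exactly for simple Harnack curves. We give a short proof which makes no use of the smoothness of the real amoeba. The number of real components and the cyclic order of the points at infinity both follow from one inequality for the length of loops on the unit circle.
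\end{abstract}

\section{Introduction}

Let $f$ be a reduced real polynomial in two variables whose Newton polygon $\Delta$ has positive area $\vol(\Delta)$ and whose zero set $A\subset(\C^*)^2$ is smooth. Put $\R A=A\cap(\R^*)^2$ and $\Log(z_1,z_2)=(\log|z_1|,\log|z_2|)$. One calls $\Log(A)$ the {\it amoeba} \cite{GKZ} and $\Am=\Log(\R A)$ the {\it real amoeba}.

Simple Harnack curves were introduced by Mikhalkin \cite{M}, and characterized in \cite{MR} by the area of their amoebas. Passare and Risler \cite{PR} found a second characterization, in terms of the curvature $k$ of the real amoeba:
\begin{equation}\label{bound}
\int_{\Am}|k|\le 2\pi\vol(\Delta),
\end{equation}
{\it with equality if and only if $A$ is a simple Harnack curve.}

The main point is the ``only if'' part. In \cite{PR} it is first obtained for a smooth real amoeba: a discussion of cases gives the number of real components, and the absence of crossings gives the order of the points at infinity. Smoothness is then treated separately, through a description of the singularities of amoebas. Later papers such as \cite{BMRS,L} quote the result from there. Lang \cite{L} also studies the number of real components for immersed curves, by means of rotation indices.

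In this note we never ask how the images of two components of $\R A$ are placed relative to each other. Each unbounded component joins two points at infinity, and so determines two normals of $\Delta$. Let $\Lambda$ be the sum of the angles between these pairs of normals. Maximal curvature gives
\[
\Lambda=2\pi(1+p-g),
\]
where $p$ is the number of compact components and $g$ the genus. With Harnack's inequality this leaves a single loop of normals, of length $2\pi$, and such a loop is too short to turn back. This argument replaces the discussion of cases, the lemma on crossings and the study of singular points in \cite{PR}.

We keep from \cite{PR} the reduction to the logarithmic Gauss map, and the idea of comparing the curvatures of the components with Pick's formula. The lower bound in Lemma~\ref{comp} is the count of \cite[Lemma 5]{M}, phrased with signs as in Krichever \cite[Lemma 4.2]{Kr}. No theorem about amoebas is assumed.

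\section{Curvature and the Gauss map}

Number the sides of $\Delta$ cyclically from $1$ to $n$, where $n\ge3$. The $i$-th side has a primitive outer normal $\nu_i$, an integer length $d_i$, and a divisor $l_i$ in the toric surface $T_\Delta$. Let $s=\sum d_i$, and let $g$ be the number of interior lattice points of $\Delta$.

As in \cite{PR}, the closure $\bar A\subset T_\Delta$ is taken to be smooth and transverse to the $l_i$; Section~\ref{hyp} removes this hypothesis. Then $\bar A$ meets $l_i$ in $d_i$ points, so there are $s$ {\it points at infinity}. We use three classical facts:
\begin{itemize}
\item $\bar A$ is connected and has genus $g$ (Khovanskii \cite{Kh});
\item its real part $\R\bar A$ has at most $g+1$ components (Harnack);
\item $2\vol(\Delta)=2g+s-2$ (Pick).
\end{itemize}

A component $c$ of $\R A$ lies in one quadrant, which $\Log$ maps diffeomorphically onto $\R^2$. Thus $\Log(c)$ is a properly embedded smooth curve. Write $K(c)$ for its total curvature, and $K=\sum_c K(c)$ for the left side of (\ref{bound}); see Remark~\ref{mult} about components with the same image.

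For $u=(u_1,u_2)=(\cos\theta,\sin\theta)$ with $0\le\theta<\pi$, set
\[
h_u=\langle u,\Log\rangle,\qquad
\omega_u=u_1\frac{dz_1}{z_1}+u_2\frac{dz_2}{z_2}.
\]
Let $N_c(u)$ be the number of critical points of $h_u$ on $c$, that is, of points where $u$ is normal to $\Log(c)$. Put $N=\sum_c N_c$. Since $|k|$ is the speed at which the normal line turns, a change of variables gives
\begin{equation}\label{int}
K(c)=\int_0^\pi N_c(u)\,d\theta,\qquad K=\int_0^\pi N(u)\,d\theta .
\end{equation}

The {\it logarithmic Gauss map} is the holomorphic map
\[
\gamma=[-dz_2/z_2:dz_1/z_1]:\bar A\longrightarrow\C P^1 .
\]
A point of $A$ is sent to $[u]$ exactly when $\omega_u$ vanishes there. As $\omega_u=dh_u$ along $\R A$, the restriction of $\gamma$ to $\R A$ gives the normal line of the real amoeba.

In a local coordinate $t$ centred at $P\in\bar A\cap l_i$, the functions $(z_1,z_2)$ have orders $-\nu_i$. Therefore
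\begin{equation}\label{ends}
h_u=-\langle u,\nu_i\rangle\log|t|+O(1),\qquad
\omega_u=\Bigl(-\frac{\langle u,\nu_i\rangle}{t}+O(1)\Bigr)dt,
\end{equation}
and $\gamma(P)\in\R P^1$ is the direction of the $i$-th side. In particular $\gamma$ is not constant.

Call $u$ {\it generic} if $\langle u,\nu_i\rangle\ne0$ for all $i$. In that case $\omega_u$ has $s$ simple poles, hence $2g-2+s$ zeros counted with multiplicity, and these zeros form the fibre of $\gamma$ over $[u]$. So
\begin{equation}\label{fibre}
N(u)=\#\bigl(\gamma^{-1}[u]\cap\R A\bigr)\le\#\gamma^{-1}[u]\le 2g+s-2=2\vol(\Delta).
\end{equation}
Integrating over $\theta$ proves (\ref{bound}).

\begin{defi}
The curvature of $\Am$ is {\it maximal} when $K=2\pi\vol(\Delta)$, that is, when $K=2\pi g+\pi s-2\pi$.
\end{defi}

The next lemma combines the arguments of \cite[Lemmas 2.2 and 4.1]{PR}; see also \cite[Section 2]{BMRS}.

\begin{lem}\label{real}
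If the curvature is maximal, then all points at infinity are real and $k$ vanishes nowhere.
\end{lem}

\begin{proof}
By (\ref{int}) and (\ref{fibre}), the fibre of $\gamma$ over almost every point of $\R P^1$ is real. The set $\gamma(\bar A\setminus\R\bar A)$ is open in $\C P^1$, so it misses $\R P^1$ altogether. Hence $\gamma^{-1}(\R P^1)\subset\R\bar A$, which gives the first assertion.

If $\gamma$ has local degree $m$ at $x\in\R A$, then $\gamma^{-1}(\R P^1)$ has $2m$ half-branches at $x$. They lie in the smooth curve $\R A$, so $m=1$. This means that $k\ne0$ at $x$.
\end{proof}

We also need a classical case of the principle that local convexity implies convexity (cf.\ \cite{T}). We recall the usual proof.

\begin{lem}\label{convex}
Let $\Gamma\subset\R^2$ be a connected, properly embedded smooth curve whose curvature vanishes nowhere. Then every critical point on $\Gamma$ of a nonzero linear form is a strict global maximum or a strict global minimum.
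\end{lem}

\begin{proof}
By Jordan's theorem, applied on the sphere if $\Gamma$ is unbounded, $\Gamma$ separates the plane into two open regions. The curvature vector always points into the same one, say $D$. No open segment contained in $\bar D$ meets $\Gamma$: it would be tangent to $\Gamma$, and a tangent line leaves $\bar D$ at once.

Suppose $[a,b]$ and $[b,b']$ lie in $D$. The set of $y\in[b,b']$ with $[a,y]\subset D$ is open and contains $b$, and it is closed by the preceding observation. So $[a,b']\subset D$. Since any two points of $D$ are joined by a broken line in $D$, the region $D$ is convex. Each tangent line of $\Gamma$ therefore supports $\bar D$, and touches it only once because $\Gamma$ contains no segment.
\end{proof}

Call a component of $\R A$ an {\it oval} if it is compact and an {\it arc} otherwise. For an arc $c$ with ends on $l_i$ and $l_j$ (possibly $i=j$), let $\beta(c)\in[0,\pi]$ be the angle between $\nu_i$ and $\nu_j$.

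\begin{lem}\label{comp}
One has $K(c)\ge2\pi$ for an oval and $K(c)\ge\pi-\beta(c)$ for an arc. In both cases equality holds if $k$ does not vanish on $c$.
\end{lem}

\begin{proof}
Let $u$ be generic. On an oval, $h_u$ attains a maximum and a minimum. On an arc, (\ref{ends}) shows that $h_u$ tends to infinity at the two ends, with the signs of $\langle u,\nu_i\rangle$ and $\langle u,\nu_j\rangle$. If these signs agree, $h_u$ attains a global maximum or a global minimum, but not both. If they differ, it attains neither. Thus $N_c(u)$ is at least $2$, $1$, $0$ in these three cases, with equality by Lemma~\ref{convex} if $k$ does not vanish on $c$. The signs agree for a set of $\theta$ of measure $\pi-\beta(c)$, and we conclude by (\ref{int}).
\end{proof}

\section{Simple Harnack curves and maximal curvature}

\begin{defi}[\cite{M}]\label{harnack}
The curve $A$, with $\bar A$ smooth and transverse to the $l_i$, is a {\it simple Harnack curve} if:
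\begin{enumerate}
\item $\R\bar A$ has $g+1$ components;
\item one component $C$ of $\R\bar A$ contains all the points at infinity;
\item along $C$, the points of each set $\bar A\cap l_i$ are consecutive, and these sets come in the cyclic order $1,\dots,n$ for a suitable orientation of $C$.
\end{enumerate}
\end{defi}

Let $p$ be the number of ovals, and let $\Lambda$ be the sum of $\beta(c)$ over all arcs. When the points at infinity are all real there are exactly $s$ arcs, and Lemma~\ref{comp} gives
\begin{equation}\label{key}
K\ge2\pi p+\pi s-\Lambda,\qquad\text{with equality if $k$ vanishes nowhere.}
\end{equation}

\begin{prop}\label{direct}
The real amoeba of a simple Harnack curve has maximal curvature.
\end{prop}

\begin{proof}
Here $p=g$, and $\Lambda=2\pi$ is the sum of the exterior angles of $\Delta$. So the lower bound (\ref{key}) equals the upper bound (\ref{bound}).
\end{proof}

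\begin{thm}[Passare--Risler]\label{main}
If the curvature of $\Am$ is maximal, then $A$ is a simple Harnack curve.
\end{thm}

\begin{proof}
By Lemma~\ref{real} the points at infinity are real and (\ref{key}) is an equality. Since $K=2\pi g+\pi s-2\pi$, it reads
\begin{equation}\label{length}
\Lambda=2\pi(1+p-g).
\end{equation}

a) Let $q\ge1$ be the number of components of $\R\bar A$ containing a point at infinity. Harnack's inequality says $p+q\le g+1$. As $\Lambda\ge0$, we get $p\ge g-1$ and hence $q\le2<n$. Some component therefore meets two different divisors $l_i$, so $\Lambda>0$. Now (\ref{length}) gives $p\ge g$, whence
\[
p=g,\qquad q=1,\qquad\Lambda=2\pi .
\]
This proves conditions 1 and 2 of Definition~\ref{harnack}.

b) Travel once around the component $C$ which carries the points at infinity. At each point of $C\cap l_i$, mark $\nu_i/|\nu_i|$ on the unit circle, and join successive marks by a shortest path. This gives a loop of length $\Lambda=2\pi$ through all the unit normals of $\Delta$.

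If the loop had degree $0$, it would lift to a closed path of length $2\pi$ in $\R$, whose image is an interval of length at most $\pi$. All the $\nu_i$ would then lie in a closed half-plane bounded by a line through the origin, which is impossible since $\Delta$ is bounded.

So the degree is not $0$. Having length $2\pi$, the loop goes exactly once around the circle and never turns back. Thus equal marks are consecutive, and distinct marks come in the cyclic order of the normals, which is that of the sides. This is condition 3.
\end{proof}

\begin{rem}
Step b) is the one-dimensional form of the hemisphere lemma used to prove Fenchel's theorem on closed curves (see \cite{H}).
\end{rem}

\section{On the hypotheses}\label{hyp}

The proof is complete in the setting of \cite{PR}. We end by checking that the result does not depend on two conventions made in Section~2.

\begin{rem}
{\it If $A$ is smooth, but $\bar A$ is singular or not transverse to the $l_i$, then (\ref{bound}) holds strictly} (compare \cite[Section 3]{BLR}). So (\ref{bound}) and Theorem~\ref{main} need no hypothesis at infinity.

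Indeed, (\ref{int}) remains valid. Let $A_j$ be the irreducible components of $A$ over $\C$, with Newton polygons $\Delta_j$. View $A_j$ as a compact Riemann surface of genus $g_j$ with $s_j$ punctures. For almost all $u$, the form $\omega_u$ has $2g_j+s_j-2$ zeros on $A_j$, counted with multiplicity. If $\Delta_j$ is a segment, then $A_j\cong\C^*$ and this number is $0$. Otherwise $g_j$ is at most the arithmetic genus, which is the number of interior lattice points of $\Delta_j$, and $s_j$ is at most the integer perimeter of $\Delta_j$. By Pick's formula,
\[
K\le\pi\sum_j(2g_j+s_j-2)\le2\pi\sum_j\vol(\Delta_j)\le2\pi\vol(\Delta).
\]
The last inequality holds because $\Delta$ is the Minkowski sum of the $\Delta_j$. It is strict if there are several components, since some mixed area is then positive. If $A$ is irreducible, equality throughout forces $g_1=g$, so that $\bar A$ is smooth, and $s_1=s$, so that $\bar A$ is transverse to the $l_i$.
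\end{rem}

\begin{rem}\label{mult}
If several components of $\R A$ have the same image, one may prefer to count that image only once. This can only decrease the total curvature, so (\ref{bound}) and Theorem~\ref{main} remain true. So does Proposition~\ref{direct}, because for a simple Harnack curve $\Log$ is injective on $\R A$ outside a finite set.

Otherwise the irreducible curve $A$ would meet $\varepsilon A$ in infinitely many points, and hence equal it, for some nontrivial change of signs $\varepsilon$. The involution $\varepsilon$ would preserve $C$ and each of the $n\ge3$ blocks $C\cap l_i$. It would therefore preserve the orientation of $C$ and fix the first point of each block. Such an involution of a circle is the identity, whereas $\varepsilon$ has no fixed point in $(\R^*)^2$.
\end{rem}

\end{document}
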